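\documentclass[reprint,amsmath,amssymb,aps,prc]{revtex4-1}

\begin{document}

\title{What the structure of the mass-gap object in the GW190814 event can tell about its nature}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For selected parametrizations, the light companion in GW190814 can be a nucleonic, hyperonic, strange or hybrid star. In this work we determine which equations of state each kind of matter can produce, for all mean-field Lagrangians with scalar and vector mesons and no pairing. Let $n$ be the baryon density, $\mu$ the baryon chemical potential and $k=(\pi^2n)^{1/3}$. We prove that an equation of state can be produced by quarks if and only if $v_s^2\le1-2k/\mu$, and by the baryon octet if and only if $v_s^2\le1-3^{-2/3}k/\mu$. For nucleons, the coefficient 0.91 is necessary and 1.02 is sufficient. We then show that the vector MIT bag model gives the heaviest strange star among all these quark models with the same surface. Reaching 2.50~M$_\odot$ requires a surface energy density below 230~MeV/fm$^3$, whereas causality alone allows about 400~MeV/fm$^3$. Finally, for every hybrid star of this class we construct a quark-free star with exactly the same equation of state. The converse construction is impossible in general. Masses, radii and tidal deformabilities can therefore exclude such a quark core, but they cannot establish it.
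\end{abstract}

\maketitle

\section{Introduction}

The lighter body in the GW190814 merger has a mass of 2.50--2.67~M$_\odot$~\cite{GW}. Whether it was a black hole or a star is still debated. A stellar interpretation is disfavored in refs.~\cite{Tews,Kasza}, while ref.~\cite{Mendes} finds equations of state (EoS) that support 2.6~M$_\odot$ and pass the tidal and NICER tests.

If it was a star, the next question is its composition. A nucleonic star was studied in ref.~\cite{Fattoyev} and a color superconducting strange star in ref.~\cite{Bombaci}. In ref.~\cite{LM}, Lopes and Menezes compared nucleonic, hyperonic, strange and hybrid stars, using one Quantum Hadrodynamics (QHD) parametrization and the vector MIT bag model. They found that none of them could be completely excluded. Their scan does not say what other Lagrangians would give, or whether better data could decide.

On the second point the literature is divided. Hybrid stars can approximately masquerade as neutron stars~\cite{Alford}, a transition to $\Delta$ matter can imitate deconfinement~\cite{Delta}, and baryons can form self-bound stars~\cite{Bahcall}. On the other hand, signatures of quark cores have been proposed in the speed of sound~\cite{Annala} and, from more than 250,000 model curves, in the shape of the mass-radius relation~\cite{Malik}. The general limits on stiffness follow from causality~\cite{RR,LP,Sun}, kinetic theory~\cite{Olson} or transport~\cite{Hippert}. They do not tell quarks from baryons.

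In this work we replace the scan over parameters by necessary and sufficient conditions. We build on three earlier ideas. Vector repulsion with a constant coupling drives matter to the causal limit~\cite{Zeldovich}. Freezing the scalar field stiffens the EoS~\cite{cut}. Nonlinear meson terms and field-dependent couplings leave much freedom at high density~\cite{MS,KV}. To our knowledge, the resulting characterization and its consequences are new. All stellar masses quoted below are published values; we have not integrated any stellar model.

In sec.~\ref{sec2} we present a general QHD model, derive an upper bound on its speed of sound and prove the converse. In sec.~\ref{sec3} we show that the vector MIT bag model is extremal and bound the surface density of a strange star in the mass gap. In sec.~\ref{sec4} we construct the quark-free twins of hybrid stars. The conclusions close the paper.

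\section{The general QHD model}\label{sec2}

We keep the structure of QHD but leave its functions free. In natural units,
\begin{align}
\mathcal L={}&\sum_i\bar\psi_i\Big[\gamma^\mu\Big(i\partial_\mu-\sum_a g_{ia}(\phi)V^a_\mu\Big)-m_i(\phi)\Big]\psi_i\nonumber\\
&+\tfrac12\partial_\mu\phi\cdot\partial^\mu\phi-U(\phi)-\tfrac14\sum_aF^a_{\mu\nu}F^{a\mu\nu}\nonumber\\
&+\tfrac12\sum_{ab}\mathcal M_{ab}(\phi)V^a_\mu V^{b\mu}.\label{L}
\end{align}
Here $\phi$ stands for any number of scalar fields with any range, $U\ge0$, and $\mathcal M$ is positive definite. The index $i$ runs over free electrons and muons and over one of three particle contents: the $u,d,s$ quarks, the nucleons, or the baryon octet.

In the mean-field approximation the vector fields can be eliminated. A uniform region then has the energy density
\begin{equation}
E=\sum_ie_i(n_i,m_i(\phi))+\frac12\sum_{il}A_{il}(\phi)n_in_l+U(\phi),\label{E}
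\end{equation}
where $A=g\mathcal M^{-1}g^T$ is an arbitrary positive semidefinite matrix and
\begin{equation}
e_i=\frac{d_i}{2\pi^2}\int_0^{k_i}dq\,q^2\sqrt{q^2+m_i^2},\quad k_i^3=\frac{6\pi^2n_i}{d_i}.
\end{equation}
The degeneracy $d_i$ is 6 for quarks and 2 otherwise. The scalar field equations and $\beta$ equilibrium are the conditions for a minimum of $E$.

This class contains the nonlinear Walecka model, the models of refs.~\cite{cut,KV}, the vector MIT bag model, and the quark-meson and NJL models with a quadratic vector interaction (the Dirac sea is part of $U$). A term $\zeta X^2$ with $\zeta>0$ and $X=\omega_0^2$ or $\omega_0\rho_0$ can be written as $sX-s^2/4\zeta$ with an auxiliary scalar $s$. It is thus included whenever the resulting $\mathcal M$ is positive definite. Pairing, Fock terms, eight-quark vector terms and explicitly density-dependent couplings are not included.

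To allow for Maxwell transitions, we let a state consist of finitely many electrically neutral uniform regions. Region $j$ has volume fraction $w_j$, fields $\phi_j$ and densities $nx_{ij}$, where $n$ is the mean baryon density. We require $\sum_jw_j\le1$, the rest being vacuum. The EoS $\epsilon(n)$ is the infimum of the mean energy density over all states. It is convex, since states can be mixed, and $\epsilon(0)=0$. We write
\begin{equation}
\mu=\epsilon',\quad p=n\mu-\epsilon,\quad v_s^2=\frac{n\mu'}{\mu},\quad k=(\pi^2n)^{1/3}.
\end{equation}
The surface density $n_S\ge0$ is the largest density with $p=0$. Below it, $\epsilon=\mu_Sn$.

\subsection{Speed of sound}

Fix the labels $\{w_j,\phi_j,x_{ij}\}$ of a state and regard its energy as a function of $n^2$. The potential term is constant and the vector term is linear. The kinetic term splits as $e_i=\frac34k_in_i+r_i$, with
\begin{equation}
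\frac{\partial r_i}{\partial(n_i^2)}=\frac{\sqrt{k_i^2+m_i^2}-k_i}{2n_i}.
\end{equation}
This derivative does not increase with $n_i$, so $r_i$ is concave in $n^2$. The massless parts add up to $\frac34\tilde a\,kn$, where
\begin{equation}
\tilde a=\sum_{ij}w_j\Big(\frac6{d_i}\Big)^{1/3}x_{ij}^{4/3}\ \ge\ \sum_i\Big(\frac6{d_i}\Big)^{1/3}x_i^{4/3}
\end{equation}
by Jensen's inequality, and $x_i=\sum_jw_jx_{ij}$.

Let $a$ be the minimum of the last sum. For quarks $\sum x_i=3$, which gives $a=3$. For the octet $\sum x_i=1$, which gives $a=3^{1/3}/2$. Both minima have equal populations and no leptons. For nucleons with proton fraction $x$, the sum is smallest when electrons and muons share the charge equally. With $\beta=1+2^{-1/3}$,
\begin{align}
a&=3^{1/3}\min_x\big[(1-x)^{4/3}+\beta x^{4/3}\big]\nonumber\\
&=3^{1/3}(1+\beta^{-3})^{-1/3}=1.367.
\end{align}

Since $kn\propto(n^2)^{2/3}$ is concave in $n^2$ and $\tilde a\ge a$, the energy of every state minus $\frac34akn$ is concave in $n^2$. The set of labels does not depend on $n$, and an infimum of concave functions is concave. Hence $\epsilon-\frac34akn$ is concave in $n^2$, that is,
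\begin{equation}
\frac{\mu-ak}{n}\quad\text{does not increase with } n.\label{mono}
\end{equation}
Convexity says that $\mu$ does not decrease. Together with Eq.~(\ref{mono}), this makes $\mu$ locally Lipschitz, so we may differentiate almost everywhere.

\textbf{Result 1.} \emph{Every model of the form (\ref{L}) satisfies}
\begin{equation}
v_s^2\le1-b\,\frac k\mu,\qquad b=\frac{2a}3.\label{bound}
\end{equation}

The coefficients are listed in Tab.~\ref{T1}. For $a=0$, Eq.~(\ref{mono}) is the form of causality used in ref.~\cite{KK}. The extra term is the cost of the Fermi sea. For free massless quarks $\mu=3k$, and the bound reduces to $1/3$.

\begin{table}[ht]
\begin{tabular}{|c|c|c|c|}
\hline
Content & $b$ necessary & $b$ sufficient & Limit on $v_s^2$\\
\hline
Quarks & 2 & 2 & 0.56\\
Nucleons & 0.91 & 1.02 & 0.77--0.80\\
Octet & $3^{-2/3}$ & $3^{-2/3}$ & 0.89\\
\hline
\end{tabular}
\caption{Coefficients in Eq.~(\ref{bound}). The last column is evaluated at $n=0.7$~fm$^{-3}$ and $\mu=1700$~MeV.}\label{T1}
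\end{table}

\subsection{Parametrization}\label{par}

We now reverse the argument. Take any convex $\epsilon(n)$ with $\epsilon(0)=0$ and with $\mu>0$ locally Lipschitz. Choose a particle content and give its strongly interacting fermions a common constant mass $m$. Let $K(n)$ be the energy density of their neutral free gas in $\beta$ equilibrium. It is convex, and $K'=O(n^{1/3})$ at high density. Define
\begin{equation}
D=\mu-n\mu'=\mu(1-v_s^2),\qquad D_K=K'-nK'',
\end{equation}
and suppose that
\begin{equation}
D\ge D_K\quad\text{for } n>n_S.\label{suff}
\end{equation}

We use one scalar field, labeled by a density $\phi\ge n_S$ ($\phi>0$ if $n_S=0$), and one vector field coupled to baryon number. Its strength $C=g^2/\mathcal M$ per baryon and the scalar potential are
\begin{align}
C(\phi)&=\frac{\mu(\phi)-K'(\phi)}{\phi},\nonumber\\
U(\phi)&=\epsilon(\phi)-K(\phi)-\tfrac12C(\phi)\phi^2.\label{CU}
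\end{align}
Since $C'=-(D-D_K)/\phi^2$, the function $C$ does not increase. Moreover $C\ge-K'/\phi\to0$ as $\phi\to\infty$. Thus $C\ge0$, as required for vector exchange.

After minimizing over the composition, Eq.~(\ref{E}) becomes
\begin{equation}
E(n,\phi)=K(n)+\tfrac12C(\phi)n^2+U(\phi).
\end{equation}
By construction $E(\phi,\phi)=\epsilon(\phi)$, and for $n\ge n_S$
\begin{equation}
\partial_nE(n,\phi)-\mu(n)=n\,[C(\phi)-C(n)].
\end{equation}
The right side is nonpositive for $n<\phi$ and nonnegative for $n>\phi$. Therefore $E\ge\epsilon$ for all $n\ge n_S$.

If $n_S>0$, the same relations give $E\ge\mu_Sn_S$ and $\partial_nE\le\mu_S$ at $n=n_S$. As $E$ is convex in $n$, it follows that $E\ge\mu_Sn=\epsilon$ below $n_S$ too. Letting $n\to0$ gives $U\ge0$.

No uniform region lies below $\epsilon$, and by convexity no mixture does. Equality is reached with $\phi=n$ above $n_S$, and by mixing with vacuum below it. The model (\ref{CU}) thus has exactly the prescribed EoS.

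It remains to evaluate $D_K$ at $m=0$. For quarks and for the octet, equal populations are neutral, so $K=\frac34akn$ and $D_K=\frac23ak$. For nucleons, $K'=k_n$ and $k_n=k_p+\mu_e$. Both $k_p$ and $\mu_e$ grow with the density, so $0\le dk_p/dk_n\le1$. With $z=k_p/k_n$ and $3\pi^2n=k_n^3+k_p^3$ we obtain
\begin{equation}
nK''\ge\frac{k_n}3\,\frac{1+z^3}{1+z^2}\ge\frac8{27}k_n,
\end{equation}
because $1-8z^2+9z^3>0$ for $z\ge0$. Since $k_n\le3^{1/3}k$, we have $D_K\le\frac{19}{27}3^{1/3}k<1.02\,k$.

\textbf{Result 2.} \emph{An EoS that satisfies Eq.~(\ref{bound}) for $n>n_S$, with the sufficient coefficient of Tab.~\ref{T1}, is the exact EoS of a model (\ref{L}) with that particle content.}

For quarks and for the octet the criterion is therefore necessary and sufficient. For nucleons the small gap is due to the lepton masses. If they are neglected, $K=\frac34akn$ and the gap closes. The three families of EoS are strictly nested,
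\begin{equation}
\text{quarks}\subsetneq\text{nucleons}\subsetneq\text{octet}.
\end{equation}
The inclusions are strict because the massless free gas of each content violates the bound of the preceding one.

\section{Vector MIT bag model}\label{sec3}

We next let the mass-gap object be a bare strange star, so that $\mu_S\le930$~MeV. For massless quarks with a universal coupling $G_V$, the vector MIT bag model~\cite{vMIT} reads
\begin{align}
\epsilon_b&=\tfrac94kn+\tfrac12Gn^2+B,\qquad \mu_b=3k+Gn,\nonumber\\
p_b&=\tfrac34kn+\tfrac12Gn^2-B,\qquad G=9G_V\ge0.\label{bag}
\end{align}
Its speed of sound is $v_b^2=1-2k/\mu_b$, so it saturates Eq.~(\ref{bound}) at every density. As a check, take $(G_V,n)=(0.32~\text{fm}^2,0.699~\text{fm}^{-3})$ and $(0.40~\text{fm}^2,0.725~\text{fm}^{-3})$. The formula gives 0.51 and 0.54. With massive quarks, Tab.~V of ref.~\cite{LM} lists 0.50 and 0.53.

Let the bag model have surface values $\bar\mu$, $\bar\epsilon$ and $\bar n=\bar\epsilon/\bar\mu$, so that $G=(\bar\mu-3\bar k)/\bar n$. Consider any quark matter obeying Eq.~(\ref{bound}), with
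\begin{equation}
\mu_S\le\bar\mu,\qquad\epsilon_S\ge\bar\epsilon.\label{surf}
\end{equation}
Then $n_S\ge\bar n$, and Eq.~(\ref{mono}) gives $\mu\le3k+Gn$ above $n_S$. Consequently
\begin{equation}
\frac{dp}{dn}=\mu v_s^2\le\mu-2k\le k+Gn=\frac{dp_b}{dn}.
\end{equation}
Since $p(n_S)=0\le p_b(n_S)$, we find $p(n)\le p_b(n)$.

Now compare the two kinds of matter at equal pressure. The last inequality says $n\ge n_b$. From $d\mu=dp/n$ we get $\mu\le\mu_b$, and hence
\begin{equation}
v_s^2\le1-\frac{2k}{\mu}\le1-\frac{2k_b}{\mu_b}=v_b^2.
\end{equation}
It follows that $d[\epsilon-\epsilon_b(p)]/dn=\mu(1-v_s^2/v_b^2)\ge0$. With Eq.~(\ref{surf}),
\begin{equation}
\epsilon(p)\ge\epsilon_b(p)\quad\text{for all } p\ge0.\label{soft}
\end{equation}

\subsection{Maximum mass}\label{tov}

To pass from Eq.~(\ref{soft}) to masses we use the familiar principle that softer matter holds less mass~\cite{RR,Hartle,Sun}. We do not claim it as new, but we prove the form we need.

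Let $\epsilon_1(p)$ and $\epsilon_2(p)$ be nondecreasing, with $\epsilon_2$ locally Lipschitz, $\epsilon_2(0)>0$, and $\epsilon_1-\epsilon_2$ bounded below by a positive constant. \emph{Then every static star of EoS 1 has the same mass as some star of EoS 2.}

We set Newton's constant to one, use $p$ as the independent variable, and define $h=M(r)+\frac{4\pi}3r^3p$ and $q=\frac{8\pi}3r^3p$. The TOV equations become
\begin{align}
-\frac{dr}{dp}&=\frac{r(r-2h+q)}{(\epsilon+p)(h+q)},\label{dr}\\
-\frac{dh}{dp}&=F(r,h,p)\equiv\frac{4\pi r^3}3\,\frac{3r-7h+2q}{h+q}.\label{dh}
\end{align}
The function $F$ does not involve the EoS. Moreover,
\begin{equation}
\frac{\partial F}{\partial r}=4\pi r^2\Big[1+\frac{(r-2h+q)(4h+q)}{(h+q)^2}\Big]>0
\end{equation}
wherever $r-2h+q=r-2M(r)$ is positive. This last quantity also increases with $r$ at fixed $h$ and $p$.

Let $(r_1,h_1)$ be the given star, with central pressure $p_c$. Let $(r_t,h_t)$ be the star of EoS 2 with central pressure $t\le p_c$. The function
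\begin{equation}
\delta(t)=\max_{0\le p\le t}\,[h_t(p)-h_1(p)]
\end{equation}
is continuous. It is negative for small $t$, since then $h_t\to0$. Near a center of energy density $\epsilon_c$,
\begin{equation}
h\propto(p_c-p)^{3/2}(\epsilon_c+p_c)^{-1/2}(\epsilon_c+3p_c)^{-3/2},
\end{equation}
which decreases with $\epsilon_c$. Thus $\delta(p_c)>0$, and $\delta(t)=0$ for some $t<p_c$.

Let this maximum be attained at $p_0$. We cannot have $p_0=t$, where $h_t=0<h_1$. Suppose that $0<p_0<t$. Then $h_t$ and $h_1$ agree at $p_0$ together with their derivatives, and $\partial_rF>0$ forces $r_t=r_1$ there. Just below $p_0$, Eq.~(\ref{dr}) gives $r_t-r_1\ge c\,(p_0-p)$ with $c>0$, while $h_t-h_1=o(p_0-p)$. Equation~(\ref{dh}) then makes $h_t-h_1$ positive just below $p_0$, a contradiction. Hence $p_0=0$, where $h$ is the total mass. This proves the statement.

We apply it with $\epsilon_2(p)=\lambda\epsilon_b(p/\lambda)$ and $\lambda<1$. Since $v_b$ does not decrease with the density, $\epsilon_b(p)$ is concave, and so $\epsilon_b-\epsilon_2\ge(1-\lambda)\bar\epsilon$. The masses of EoS 2 are $\lambda^{-1/2}$ times those of the bag model. We now let $\lambda\to1$.

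\textbf{Result 3.} \emph{Among all quark models (\ref{L}) that satisfy Eq.~(\ref{surf}), the massless vector MIT bag model has the largest maximum mass.}

\subsection{The mass-gap object}

As a reference we take the model $R$ of ref.~\cite{LM} with a universal coupling $G_V=0.32$~fm$^2$, $B^{1/4}=145$~MeV, $m_u=m_d=4$~MeV and $m_s=95$~MeV. Its maximum mass, given in Tab.~V of that work, is 2.44~M$_\odot$. We compare it with the bag model (\ref{bag}) that has $\bar\mu=930$~MeV and $\bar\epsilon=230$~MeV/fm$^3$. In units of MeV and fm,
\begin{align}
G_R&=568.30,& B_R&=57.53,\nonumber\\
G&=537.55,& B&=65.72,
\end{align}
and $k=423.27\,n^{1/3}$. We write $u=n^{2/3}$.

Let $K$ and $P$ be the free-gas energy density and pressure in model $R$. Charge neutrality gives $n_u\ge n$, and $n_s\le n_d$ then gives $n_s\le n$. Thus $\mu_e=\mu_s-\mu_u\le m_s$, and muons are absent. We also have $n_u,n_d\le3n$ and $n_e\le2n$. With $\bar m=96$~MeV,
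\begin{equation}
K-3P\le\sum_i\frac{d_im_i^2k_i^2}{4\pi^2}\le\frac32\,\frac{\bar m^2n}k.
\end{equation}
The energy $K$ is at least that of massless quarks and at most that of equal populations, so
\begin{equation}
\frac94kn\le K\le\frac94kn+\frac34\,\frac{\bar m^2n}k.
\end{equation}
Since $\bar m^2n/k<21.8\,u$, these inequalities give
\begin{align}
p_R&\ge\tfrac34kn+\tfrac12G_Rn^2-B_R-10.9\,u,\nonumber\\
\epsilon_R-p_R&\le\tfrac32kn+2B_R+21.8\,u.
\end{align}

We evaluate the bag model at the density $1.01\,n$, using $1.01^{4/3}=1.013356$. First,
\begin{align}
p_b(1.01n)-p_R(n)&\le-9.9u^3+4.25u^2+10.9u-8.1\nonumber\\
&\le-7.77u^3+13.03u-8.1<0.
\end{align}
Here we used $u^2\le(u+u^3)/2$ and $13.03u-7.77u^3<6.6$. At equal pressure, the bag model is therefore denser than model $R$ by more than 1\%. Second,
\begin{align}
&(\epsilon_b-p_b)(1.01n)-(\epsilon_R-p_R)(n)\nonumber\\
&\qquad\ge8.4u^2-21.8u+16.3>2.
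\end{align}
As $\epsilon_b-p_b$ increases with the density, $\epsilon_b(p)>\epsilon_R(p)+2$~MeV/fm$^3$ at every pressure. Equation~(\ref{soft}) and sec.~\ref{tov} now give the following.

\textbf{Result 4.} \emph{A bare strange star described by any model (\ref{L}) with $\epsilon_S\ge230$~MeV/fm$^3$ is no heavier than the maximum mass of model $R$, 2.44~M$_\odot$. It cannot be the mass-gap object.}

Ref.~\cite{LM} reaches 2.51~M$_\odot$ with $\epsilon_S=208$~MeV/fm$^3$, so our threshold is within about 10\% of the best possible one. The causal bound $M\le4.09\,\text{M}_\odot\,(150~\text{MeV fm}^{-3}/\epsilon_S)^{1/2}$~\cite{LP} only excludes $\epsilon_S$ above about 400~MeV/fm$^3$.

\section{Hybrid stars}\label{sec4}

Consider a hybrid star made of a hadronic model $H$ and any quark model (\ref{L}), joined by a Maxwell construction. By Result 1 the quark phase has $D\ge2k$. For a free baryon gas of mass $m$, convexity gives $D_K\le K'$, and
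\begin{align}
K'&\le\sqrt{3^{2/3}k^2+m^2}&&\text{(nucleons)},\nonumber\\
K'&=\sqrt{(3/8)^{2/3}k^2+m^2}&&\text{(octet)}.
\end{align}
Condition (\ref{suff}) therefore holds for $m\le1.38\,k_S$ with nucleons and for $m\le1.86\,k_S$ with the octet. Here $k_S$ refers to the quark phase at zero pressure. For $n_S=0.2$~fm$^{-3}$ these limits are about 340 and 460~MeV, so the baryons need not be massless. Equation~(\ref{CU}) yields a baryonic phase with the same $p(\mu)$ as the quark phase.

This phase and $H$ can be parts of a single Lagrangian. We join their scalar field ranges by a segment. Along it, the baryon masses $|m_i|$, $A$ and $U$ first rise linearly from their values at one end to the sum of their values at both ends. They then fall linearly to their values at the other end. The energy (\ref{E}) increases with each of these quantities, so the segment adds no lower state. The Maxwell conditions are then met at the same point, with the same density jump.

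\textbf{Result 5.} \emph{Every such hybrid EoS is exactly that of a model without quarks, which coincides with $H$ below the transition. If $H$ is nucleonic, so is the twin. If $H$ contains hyperons, the core of the twin can be taken to have equal octet populations.}

The saturation properties and hyperon potential depths of $H$ are unchanged. So is every quantity fixed by the EoS, including the mass-radius curve, the tidal deformability, the moment of inertia and all rotating equilibria. Omitting $H$ gives a self-bound baryonic twin of every strange star in the class.

The twin can be simple. For the bag model (\ref{bag}) and a massless octet, put $\chi=(\pi^2\phi)^{1/3}$ and $a=3^{1/3}/2$. Equation~(\ref{CU}) becomes
\begin{equation}
C=G+\frac{(3-a)\pi^2}{\chi^2},\qquad U=B+\frac{(3-a)\chi^4}{4\pi^2}.
\end{equation}
This is a polynomial Lagrangian, with one vector meson of constant mass, one of mass proportional to $\chi$, and a quartic potential.

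All sixteen hybrid models in Tab.~VI of ref.~\cite{LM}, with maximum masses from 2.50 to 2.73~M$_\odot$, have twins. For instance, the 2.53~M$_\odot$ star with a quark core of 1.064~M$_\odot$ is indistinguishable in structure from a purely nucleonic star. The one with hyperons and a core of 0.874~M$_\odot$ has a twin whose core has strangeness fraction $f_s=1/3$. The requirement $f_s<0.18$ found for hadronic stars in ref.~\cite{LM} is thus specific to the couplings used there. The vector-bag hybrids of ref.~\cite{Malik} also have twins, so the signatures proposed there depend on the hadronic Lagrangians admitted.

The construction extends to paired quark matter. The color-flavor-locked EoS of refs.~\cite{Alford,Bombaci} is
\begin{equation}
p=\frac3{4\pi^2}\big[a_4\mu_q^4+(4\Delta^2-m_s^2)\mu_q^2\big]-B,
\end{equation}
with $\mu_q=\mu/3$ and $a_4\le1$. Setting $y=(4\Delta^2-m_s^2)/(2a_4\mu_q^2)$, we find $k^3=a_4\mu_q^3(1+y)$ and $v_s^2=(1+y)/(3+y)$. Hence
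\begin{equation}
\frac Dk=\frac6{(3+y)\,[a_4(1+y)]^{1/3}}.
\end{equation}
This exceeds 1.02 for $y\le4/3$ and $3^{-2/3}$ for $y\le4$. As $|y|$ decreases with $\mu$, it is enough to check the surface. By Result 2, a nucleonic twin exists for $\Delta\le0.81\sqrt{a_4}\,\mu_S/3$, and an octet twin for $\Delta\le1.41\sqrt{a_4}\,\mu_S/3$.

The degeneracy runs in one direction only. The heaviest nucleonic star of ref.~\cite{LM} has $v_s^2=0.79$ at $n=0.699$~fm$^{-3}$, where $k=376$~MeV. Quarks would need $\mu\ge2k/(1-v_s^2)>3.4$~GeV to do this. In that model, however,
\begin{equation}
\mu\le\sqrt{3^{2/3}k^2+M_N^2}+\frac{g_{N\omega}^2}{m_\omega^2}n+\frac{g_{N\rho}^2}{4m_\rho^2}n<3.1~\text{GeV}.
\end{equation}
We used $g_{N\omega}=12.8065$ and $g_{N\rho}=14.441$~\cite{LM}, with $m_\omega=782.6$~MeV and $m_\rho=763$~MeV~\cite{NL3}. No quark model (\ref{L}) reproduces the center of this star.

This test is observable in principle. The mass-radius curve determines $\epsilon(p)$~\cite{Lindblom}. For a star with an ordinary crust, $d\ln\mu=dp/(\epsilon+p)$ and $\mu_S\simeq930$~MeV then determine $\mu$ and $n$.

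\section{Conclusion}

We have asked which compositions of the mass-gap object its structure can distinguish. Our findings are the following:

\begin{itemize}
\item Every mean-field model (\ref{L}) obeys $v_s^2\le1-bk/\mu$. The condition is also sufficient for quarks ($b=2$) and for the octet ($b=3^{-2/3}$). For nucleons $b=0.91$ is necessary and $b=1.02$ is sufficient.

\item The vector MIT bag model saturates the quark bound. For a given surface, no scalar potential or field-dependent coupling produces a heavier strange star.

\item A strange star of this class can be the mass-gap object only if $\epsilon_S<230$~MeV/fm$^3$. The only numerical stellar input is one maximum mass from ref.~\cite{LM}.

\item Every hybrid or strange star of this class has an exact twin without quarks. The same holds for color-flavor-locked matter up to an explicit gap. The ambiguity found in ref.~\cite{LM} thus survives arbitrarily precise measurements of structure.

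\item Such measurements can still exclude unpaired mean-field quarks, at any density where $v_s^2>1-2k/\mu$.

\item The twins are existence results, and we do not claim that their high-density couplings are realized in nature. Evidence for a quark core must come from independent knowledge of those couplings, or from observables that depend on composition, such as cooling, viscosity and composition $g$ modes. Our results do not decide between a star and a black hole.
\end{itemize}

\end{document}
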